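# Exact instability spectrum of the damped Wigner–Hirota equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the incoherent modulation instability problem of the Hirota equation with a Lorentzian spectrum and third-order dispersion of any strength. The dispersion relation reduces to a real quintic. In the focusing regime the unstable wave numbers form a baseband and at most one passband, with edges given by a single cubic. We obtain the threshold in closed form and prove that the passband never appears without the baseband, although this fails for a defocusing Kerr term. Weak third-order dispersion lowers the Kerr threshold, and the limit of vanishing third-order dispersion can be singular. We also derive the exact exponent of the total amplification under slow gain or loss.

## 1. Introduction

Modulation instability (MI) is a standard route to extreme waves in optics and hydrodynamics. Rogue waves are associated in particular with baseband MI, which extends to arbitrarily small modulation wave numbers [1]. Real wave trains are partially coherent and lose energy, and both effects oppose the instability.

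For the nonlinear Schrödinger equation (NLSE), the effect of incoherence has been studied since Alber [2]. A Lorentzian spectrum gives an explicit threshold [3,4], other spectral shapes can produce additional unstable regions [5], and general spectra obey a Penrose criterion [6,7]. Recent nonlinear results on the torus also concern the cubic equation [8]. The stabilizing effect of loss on coherent waves was established in [9].

Less is known about higher-order models. Third-order dispersion (TOD) affects the incoherent growth rate [10], and self-steepening (SS) can widen the unstable band [11]. Additional high-frequency branches were found numerically in a related model [12]. The Penrose analysis of the Sasa–Satsuma equation in [13] is evaluated for a delta spectrum.

The closest work is that of Assaubay, Castro and Valido [14] on the damped Hirota equation [15],

$$
i\psi_t+i\alpha|\psi|^2\psi_x+\beta\psi_{xx}+i\gamma\psi_{xxx}+\theta|\psi|^2\psi=i\eta(t)\psi. \tag{1}
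$$

They solved the Lorentzian problem for $\gamma=0$. From numerical results for $\gamma\ne0$ they concluded that the MI stays of baseband type and that TOD is stabilizing, with little effect on the Kerr threshold. They treated gain and loss by freezing the coefficients.

Here we determine the unstable spectrum exactly for every $\gamma\neq0$, with a focusing Kerr term and $3\rho\alpha\gamma\ge-\beta^2$, where $\rho$ is the mean intensity. This contains the whole parameter range of [14]. To our knowledge, neither the band structure nor the threshold was previously known for $\gamma\neq0$. The solution proves the baseband claim, reveals a second band, and shows that TOD is not always stabilizing. All results concern the linearized dynamics.

Sec. 2 treats the conservative problem and Sec. 3 adds gain and loss. Sec. 4 discusses extreme waves, and Sec. 5 concludes. The proofs are in the appendices.

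## 2. Wigner instability analysis in the absence of gain and loss

Let $B(x_1,x_2,t)=\langle\psi(x_1,t)\psi^*(x_2,t)\rangle$ and $Z(x,t)=B(x,x,t)$. Replacing $|\psi|^2$ by $Z$ in Eq. (1) gives the mean-field model

$$
iB_t=(H_1-\overline{H}_2)B+2i\eta B,\qquad H=-\beta\partial^2-i\gamma\partial^3-\theta Z-i\alpha Z\partial, \tag{2}
$$

where $H_j$ acts on $x_j$. Its Fourier transform in $x_1-x_2$ is the Wigner–Hirota equation of [14]. By reflection and complex conjugation we may assume $\beta,\gamma>0$. In this section $\eta=0$.

Take a homogeneous Wigner function $2\pi\rho f(k)$ with $\int f=1$, and perturb it by $2\pi q(k,t)e^{iKx}$ with $K>0$. To first order,

$$
iq_t=\Delta(k)\,q+\rho\, b(k)\int q\,dk, \tag{3}
$$

$$
b(k)=g(k+\tfrac K2)-g(k-\tfrac K2),\qquad g(k)=(\theta-\alpha k)f(k),
$$

$$
\Delta(k)=K\big[v-3\gamma(k-\kappa)^2\big],\qquad \kappa=\frac{\beta}{3\gamma},\qquad v=\frac{\beta^2}{3\gamma}-\frac{\gamma K^2}{4}+\alpha\rho .
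$$

Here $\kappa$ is the zero-dispersion wave number. We assume that $g$ is $C^1$, vanishes at infinity, and has a bounded integrable derivative. Modes proportional to $e^{-i\Omega t}$ with $\operatorname{Im}\Omega>0$ satisfy

$$
1=\rho\int\frac{b(k)\,dk}{\Omega-\Delta(k)}. \tag{4}
$$

We denote their number, counted with multiplicity, by $N(K)$.

In the notation of [14], $\rho=\psi_0^2/2\pi$. The prefactor of the integral printed there is half of that in Eq. (4). Our normalization gives the usual maximal Benjamin–Feir gain $\rho\theta$.

### 2.1. General spectra

We fold the spectrum about the zero-dispersion point by setting

$$
J(u)=g(\kappa-u)-g(\kappa+u),\qquad M(u)=J(u+\tfrac K2)-J(u-\tfrac K2).
$$

**Theorem 1.** *Put $\Omega=K(v-3\gamma s^2)$ with $\operatorname{Im}s>0$. Then Eq. (4) is equivalent to*

$$
\mathcal D(s):=6\gamma Ks+\rho\int\frac{M(u)}{u-s}\,du=0. \tag{5}
$$

*Suppose also that $J'>0$ on $(0,u_0)$ and $J'<0$ on $(u_0,\infty)$ for some $u_0>0$. Then $M$ has a unique positive zero $s_K$, and $\mathcal D(s_K)$ is real. One has $N(K)=1$ if $\mathcal D(s_K)<0$, and $N(K)=0$ otherwise.*

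Thus only the part of $g$ that is odd about $\kappa$ matters. The last statement is a criterion of Penrose type [6,7]. It covers, for example, Gaussian spectra with $\alpha=0$ and $\theta>0$, for which $J$ is strictly log-concave on $u>0$.

### 2.2. Incoherent modulation instability for a Lorentzian spectrum

Let $f(k)=p/[\pi(k^2+p^2)]$ with $p>0$. Put $s=i\sigma$, $w=\sigma+p$ and $\mu=K^2/4$. For all signs of $\alpha$ and $\theta$, Eq. (5) becomes the real quintic

$$
F(\sigma):=\sigma Y(w)+aw+cp\,(w^2+\mu-\kappa^2)=0, \tag{6}
$$

$$
Y(w)=\big[w^2+(\kappa+\tfrac K2)^2\big]\big[w^2+(\kappa-\tfrac K2)^2\big],\qquad
a=\frac{2\beta\rho\theta}{9\gamma^2},\qquad c=\frac{\rho\alpha}{3\gamma}.
$$

The unstable modes are its roots in the open first quadrant, and their growth rates are

$$
\operatorname{Im}\Omega=3\gamma K\operatorname{Im}\sigma^2. \tag{7}
$$

Setting $p=0$ recovers the Benjamin–Feir relation $\Omega=\alpha\rho K-\gamma K^3\pm K\sqrt{\beta^2K^2-2\beta\rho\theta}$.

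Now measure wave numbers in units of $R=\sqrt{\kappa^2+p^2}$. Then $\kappa^2+p^2=1$, and $a$ and $c$ are divided by $R^4$ and $R^2$. Formulas that display $\beta$ or $\gamma$ remain in the original units. Define

$$
E=\kappa^2-p^2,\qquad U(z)=z^2+2Ez+1,
$$

$$
C(z)=(z-1)U(z)+(a-cE)z-c,\qquad Q(z)=U(z)-4z+a+(1-E)c. \tag{8}
$$

Our main result is the following.

**Theorem 2.** *Let $\theta\ge0$ and $3\rho\alpha\gamma\ge-\beta^2$, that is, $a\ge0$ and $c\ge-\kappa^2$. The cubic $C$ has exactly one positive root $z_1$. Its other roots are either non-real or satisfy $z_3\le z_2<0$.*

*(i) For every $K>0$ other than the band edges $K^2=Q(z_j)$,*

$$
N(K)=\mathbf 1\{K^2<Q(z_1)\}+\mathbf 1\{Q(z_2)<K^2<Q(z_3)\}. \tag{9}
$$

*The second term, the passband, is absent if $z_2,z_3$ are non-real. When present, the passband is separated from the baseband exactly when $z_3>-3$.*

*(ii) If any wave number is unstable, then all sufficiently small wave numbers are unstable.*

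*(iii) Instability occurs if and only if*

$$
a>cE+z_*(4+c-4z_*),\qquad z_*=\frac{2E+c+\sqrt{(2E+c)^2+12(1+c)}}{6}. \tag{10}
$$

*(iv) A passband requires $p<\kappa$. For $\alpha\ge0$ it also requires*

$$
\Big(\frac{\rho\alpha}{\beta}\Big)^2>\frac{16\rho\theta}{\beta}+64p^2. \tag{11}
$$

*Conversely, if (11) holds, a passband exists for all sufficiently small $\gamma$.*

For example, take $\kappa=3p$, $a=57/20$ and $c=37/2$. The roots of $C$ are $3.9$, $-2$ and $-2.5$. The unstable bands are $K^2<13.4$ and $16.35<K^2<19.8$.

Statement (ii) depends on the focusing sign. For $\kappa=p$, $a=-11$ and $c=7$, all small $K$ are stable, while those just below $K=3$ are unstable (Appendix B.5).

#### 2.2.1. The limit of weak TOD

As $\gamma\to0$, the squared baseband edge tends to

$$
\frac{2\rho\theta}{\beta}+\Big(\frac{\rho\alpha}{2\beta}\Big)^2-4p^2. \tag{12}
$$

This is the result of [14], up to the normalization noted above.

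The limit is nevertheless singular when (11) holds. For every fixed $d$ with

$$
4\beta(d^2+p^2)+\rho\theta<\rho\alpha d, \tag{13}
$$

the wave number $K=2\kappa+2d$ is unstable for small $\gamma$, and its growth rate has a positive limit. Note that $2\kappa$ is the wave number whose group velocity equals that of the carrier. Setting $\gamma=0$ therefore discards a band of finite gain.

#### 2.2.2. Thresholds at finite TOD

For $\alpha=0$, Eq. (10) gives the Kerr threshold

$$
\frac{\theta_{\min}(\gamma)}{\theta_{\min}(0)}=\frac{16z_*^3}{(9z_*^2-1)(z_*+1)},\qquad
z_*=\frac{E+\sqrt{E^2+3}}{3},\qquad \rho\,\theta_{\min}(0)=2\beta p^2. \tag{14}
$$

This ratio is less than one exactly when

$$
0<(3\gamma p/\beta)^2<(1+\sqrt2)/2 .
$$

Its minimum is $(7\sqrt7-10)/9\approx0.947$, attained at $3\gamma p/\beta=1/\sqrt2$. Moderate TOD therefore lowers the threshold, though by less than six percent. This explains the nearly constant $\theta_{\min}$ computed in [14].

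That insensitivity does not persist. As $\gamma\to\infty$,

$$
\rho\,\theta_{\min}\sim 4\gamma^2p^4/\beta\quad(\alpha=0),\qquad
\rho\,\alpha_{\min}\sim6\gamma p^2\quad(\theta=0,\ \alpha>0). \tag{15}
$$

The Kerr threshold eventually grows faster than the SS threshold.

### 2.3. The Gaussian closure

For an instantaneous nonlinearity one may prefer Alber's Gaussian closure [2] to Eq. (2). It replaces $|\psi|^2\psi$ by $2Z\psi$, and $|\psi|^2\psi_x$ by $Z\psi_x+\langle\psi^*\psi_x\rangle\psi$. The same quintic solves this model.

**Theorem 3.** *With the Gaussian closure and a Lorentzian spectrum, the dispersion relation is Eq. (6) with*

$$
(a,c,\mu)\ \longrightarrow\ (2a-4\kappa^2c,\ 0,\ \mu-c).
$$

*If $3\gamma\theta\ge\alpha\beta$, the unstable spectrum is the single band $K^2<4c+Q_G$. Here $Q_G$ is $Q(z_1)$ evaluated at the parameters $(2a-4\kappa^2c,0)$. In the integrable case $3\gamma\theta=\alpha\beta$, this band is $K^2<4\rho\theta/\beta-4p^2$ for every $\gamma$.*

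In this parameter range the passband is thus specific to the mean-field model.

## 3. Wigner instability analysis in the presence of gain and loss

We return to Eq. (2) with a Lorentzian spectrum. The background intensity is now $\rho(t)=\rho_0\exp(2\int_0^t\eta)$. The perturbation measured relative to it, $q\rho_0/\rho(t)$, obeys Eq. (3) with $\rho=\rho(t)$.

Let $\mathcal U(t,t')$ be the evolution operator of that equation on $L^1(\mathbb R)$. Let $\Gamma(K,\rho)$ be the largest rate (7), with $\Gamma=0$ if there is no unstable root.

**Theorem 4.** *Fix $K>0$.*

*(i) Let $\rho(t)=\varrho(\varepsilon t)$, with $\varrho$ positive and $C^1$ on $[0,T]$. Then*

$$
\limsup_{\varepsilon\to0}\ \varepsilon\ln\|\mathcal U(T/\varepsilon,0)\|\le\int_0^T\Gamma(K,\varrho(\tau))\,d\tau. \tag{16}
$$

*If $N=1$ on one subinterval of $[0,T]$ and $N=0$ elsewhere, the limit exists and equality holds.*

*(ii) Let $\eta<0$ be constant and $\alpha,\theta\ge0$. Suppose that (11) fails at $\rho_0$ and that $K$ is unstable at $\rho_0$. Then there is a unique $\rho_K\in(0,\rho_0)$ at which $K$ is the baseband edge, and*

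$$
\lim_{\eta\to0^-}|\eta|\,\ln\sup_{t\ge0}\|\mathcal U(t,0)\|=\mathcal G(K):=\frac12\int_{\rho_K}^{\rho_0}\Gamma(K,\rho)\frac{d\rho}{\rho}. \tag{17}
$$

*This integral is elementary:*

$$
\mathcal G(K)=\frac{3\gamma K}{2}\operatorname{Im}\sum_jn_j\Big[\frac{\sigma^2}{2}+\zeta_j\sigma+\zeta_j^2\ln(\sigma-\zeta_j)\Big]_{\sigma(\rho_K)}^{\sigma(\rho_0)}. \tag{18}
$$

*Here $\sigma(\rho)$ is the unstable root, along which the logarithms are continued. The $\zeta_j$ are the zeros of $\sigma Y$, with $n_j=1$, and the zeros of $F-\sigma Y$, with $n_j=-1$, listed with multiplicity.*

Loss thus keeps the amplification finite, as in the coherent theory [9]. Its size is governed by the whole history of the gain rather than by the instantaneous value.

## 4. Consequences for extreme wave events

If baseband MI is accepted as the precursor of rogue waves [1], Theorem 2(ii) shows that this precursor accompanies every instability in the regime considered. Eq. (10) is then the exact condition for it. We do not prove the link to rogue waves itself.

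The passband is a separate source of short-scale modulations. For $\alpha\ge0$ it needs $\rho\alpha^2>16\beta\theta$, so it requires a medium in which SS dominates the Kerr effect.

Under weak loss, Eq. (17) gives a practical estimate. Within linear theory, and to leading exponential order, a seed of relative size $\delta$ at wave number $K$ can reach order one only if $|\eta|\ln(1/\delta)\le\mathcal G(K)$.

## 5. Concluding remarks

Folding the spectrum about the zero-dispersion point makes the Lorentzian problem algebraic. In the focusing regime with $3\rho\alpha\gamma\ge-\beta^2$, one cubic determines the unstable spectrum and the threshold. Outside that regime Eq. (6) still decides stability at each $K$, but we have not classified the bands. The nonlinear stage of the passband instability also remains open.

## Appendix A. The dispersion relation

### A.1. General spectra

With $u=k-\kappa$ we have $\Omega-\Delta=3\gamma K(u^2-s^2)$. Only the even part of $b(\kappa+u)$ contributes to Eq. (4), and this part is $-M(u)/2$. Since $M$ is even,

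$$
\int\frac{M\,du}{u^2-s^2}=\frac1s\int\frac{M\,du}{u-s},
$$

which gives Eq. (5).

The map $s\mapsto\Omega$ is conformal from the second quadrant onto the upper half-plane. Also $\mathcal D(-\bar s)=-\overline{\mathcal D(s)}$. Hence $N$ equals the number of zeros of $\mathcal D$ in the first quadrant.

Because $M$ is Lipschitz and integrable, $\mathcal D$ is continuous up to the real axis. There $\operatorname{Im}\mathcal D=\pi\rho M$, and at infinity $\mathcal D=6\gamma Ks+O(1)$.

Assume now that $J$ has a single hump. Then $J$ is odd and positive on $u>0$. We have $M(s)>0$ for $0\le s\le\max(K/2,\,u_0-K/2)$, and $M(s)<0$ for $s\ge u_0+K/2$. In between, $M$ decreases strictly. So $M$ changes sign exactly once on $s>0$, at $s_K$.

On the imaginary axis,

$$
\frac{\mathcal D(i\sigma)}{i\sigma}=6\gamma K+\rho\int J(u)\Big[\frac1{(u-K/2)^2+\sigma^2}-\frac1{(u+K/2)^2+\sigma^2}\Big]du>0,
$$

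and $\mathcal D(0)=i\pi\rho M(0)$. Thus $\arg\mathcal D=\pi/2$ on this axis.

Along the positive real axis the argument changes by $-\pi/2$ if $\mathcal D(s_K)>0$, and by $3\pi/2$ if $\mathcal D(s_K)<0$. The large arc adds $\pi/2$. The argument principle gives $N=0$ and $N=1$, respectively.

If $\mathcal D(s_K)=0$, lowering $\rho$ slightly makes $\mathcal D(s_K)$ positive. An interior zero would survive this change, so $N=0$. This proves Theorem 1.

### A.2. Lorentzian spectrum

The residue at $k=-ip$ gives

$$
\int\frac{g(k)\,dk}{k-\zeta}=-\frac{\theta+i\alpha p}{\zeta+ip}\qquad(\operatorname{Im}\zeta>0).
$$

The lower half-plane follows by conjugation. Put $P_\pm=(\kappa\pm iw)^2-\mu$, so that $Y=P_+P_-$. Then

$$
\frac{\mathcal D(i\sigma)}{K}=6i\gamma\sigma-\frac{\rho(\theta+i\alpha p)}{P_+}+\frac{\rho(\theta-i\alpha p)}{P_-}=\frac{6i\gamma F(\sigma)}{Y(w)}.
$$

All zeros of $Y$ lie on $\operatorname{Re}\sigma=-p$, so clearing the denominator creates no unstable root. This proves Eqs. (6) and (7).

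## Appendix B. The unstable spectrum

We use units $R=1$ and put $m=a-cE$. Note that $1-E=2p^2$. Expanding Eq. (6) gives

$$
F=\sigma^5+4p\sigma^4+(4-2E+2\mu)\sigma^3+p(4+4\mu+c)\sigma^2+(\mu^2-2E\mu+1+m+c)\sigma+p(m+c\mu). \tag{B1}
$$

### B.1. Roots on the imaginary axis

Let $s>0$, $S=s^2$ and $z=S-\mu$. Then $F(is)=p\,e+is\,o$, where

$$
e=4S(z-1)+m-cz,\qquad o=U(z)+m+c-4S.
$$

If $o=0$, then $e=C(z)$ and $K^2=4S-4z=Q(z)$. The marginal modes therefore correspond to real roots of $C$ for which

$$
y:=4S=U(z)+m+c>0 .
$$

Under the hypotheses of Theorem 2 this inequality is automatic. Indeed, $U\ge1-E^2=4\kappa^2p^2$, while $m+c=a+2p^2c\ge-2\kappa^2p^2$.

At a root of $C$, the equations $e=o=0$ can be rewritten as

$$
(z+1)c=yz-U,\qquad (z+1)a=y(Ez+1)-(z+E)U. \tag{B2}
$$

To find the direction of crossing, regard $e$ and $o$ as functions of $(S,\mu)$. At a marginal root,

$$
F_\sigma=2S\,o_S-2isp\,e_S,\qquad F_\mu=p\,e_\mu+is\,o_\mu,
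$$

with

$$
e_S=4(z-1)+y-c,\qquad e_\mu=c-y,\qquad o_S=U'-4,\qquad o_\mu=-U'.
$$

Since $y-c=U+m$,

$$
\operatorname{Re}(F_\mu\overline{F_\sigma})=2pS\,(e_\mu o_S-e_So_\mu)=8pS\,C'(z).
$$

A simple root of $C$ therefore gives a simple root of $F$, and

$$
\frac{d\operatorname{Re}\sigma}{d\mu}=-\frac{8pS\,C'(z)}{|F_\sigma|^2}. \tag{B3}
$$

### B.2. Counting the unstable roots

*Roots of the cubic.* We have $1+c\ge p^2$ and

$$
C(z)=z^3+(2E-1)z^2+(1-2E+m)z-(1+c).
$$

For $z>0$, the arithmetic–geometric mean inequality gives

$$
\Big(\frac{C}{z}\Big)'=2z+\frac{1+c}{z^2}+1-4p^2\ge3p^{2/3}+1-4p^2>0.
$$

Since $C(0)<0$, there is exactly one positive root, and it is simple. The other roots are negative or non-real.

*No crossing through the real axis.* For $\sigma\ge0$ we have $w\ge p$, $Y'>0$ and

$$
Y=(w^2+\mu-\kappa^2)^2+4\kappa^2w^2\ge4\kappa^2w^2.
$$

Hence $F'=Y+\sigma Y'+a+2cpw\ge2\kappa^2w^2>0$. A non-real root reaching $[0,\infty)$ would meet its conjugate in a multiple root, which is impossible. So $N$ can change only at the marginal modes of Appendix B.1.

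*Large $K$.* Draw circles of radius $\min(\kappa,p)/2$ about the four zeros of $Y$. On them $|\sigma Y|\ge \mathrm{const}\cdot K^3$, whereas $F-\sigma Y=O(K)$. By Rouché's theorem, $F$ has four roots in these discs, which lie in $\operatorname{Re}\sigma<0$. The fifth root is real by conjugation symmetry. Thus $N=0$ for large $K$.

*The count.* Suppose that the real roots of $C$ are simple. Then $C'(z_1)>0$, and, if the other roots are real, $C'(z_3)>0>C'(z_2)$. Since $Q$ decreases on $z<0$, we have $0<Q(z_2)<Q(z_3)$.

Let $K$ decrease from infinity. By Eq. (B3), $N$ increases by one at $K^2=Q(z_3)$ and at $K^2=Q(z_1)$, and decreases by one at $K^2=Q(z_2)$. Coinciding edges have different values of $S$, so their contributions add. This proves Eq. (9).

If $z_2=z_3$, a small increase of $a$ makes these two roots non-real. It does not change $N$ at a fixed $K$ away from the edges, so Eq. (9) holds in this case too.

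Finally, $z_1+z_2+z_3=1-2E$ gives

$$
Q(z_2)-Q(z_1)=(z_1-z_2)(z_3+3).
$$

This completes the proof of (i).

### B.3. The passband implies the baseband

A negative root $-\tau$ satisfies

$$
a\tau+(\tau+1)U(-\tau)=c(E\tau-1). \tag{B4}
$$

This forces $E>0$, that is, $p<\kappa$. For $c\ge0$ this is immediate. For $-1<c<0$ and $E\le0$, the inequality $U(-\tau)>1-E\tau$ contradicts Eq. (B4).

Suppose that $z_2$ and $z_3$ are real. Write

$$
z=z_1,\qquad \delta=1-E\in(0,1),\qquad \Sigma=-z_2-z_3=z+1-2\delta>0 .
$$

From $C(z)=0$ and $a\ge0$ we get $c(Ez+1)\ge(z-1)U$. Therefore

$$
(1+c)(Ez+1)\ge z(z\Sigma+\delta)>z^2\Sigma.
$$

Since $\Sigma^2\ge4z_2z_3=4(1+c)/z$, it follows that $\Sigma(Ez+1)>4z$. Expanding this inequality,

$$
(z-1)^2>\delta\big[(z+1)(z+2)-2\delta z\big]>\delta(z^2+z+2). \tag{B5}
$$

Assume that $Q(z)\le0$, that is, $y\le4z$. The second identity in (B2) then gives

$$
0\le4z(Ez+1)-(z+E)U=-(z-1)^2(z+1)+\delta(1+4z-z^2)-2\delta^2z.
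$$

Together with (B5), this implies $(z+1)(z^2+z+2)<1+4z-z^2$. Equivalently, $z^3+3z^2-z+1<0$, which is impossible for $z>0$. Hence $Q(z_1)>0$, and (ii) follows.

### B.4. Thresholds and limits

*Proof of (iii).* By (B2),

$$
z_1Q(z_1)=-3z_1^2+(2E+c)z_1+1+c.
$$

The only positive zero of this quadratic is $z_*$. Thus $Q(z_1)>0$ exactly when $z_1<z_*$, that is, when $C(z_*)>0$. Using $U(z_*)=4z_*^2-(z_*+1)c$, we find

$$
C(z_*)=z_*\big[m-z_*(4+c-4z_*)\big].
$$

With (ii), this proves Eq. (10).

*Necessity in (iv).* For $c\ge0$, Eq. (B4) requires $x=\tau-1>0$. Since $U(-\tau)=x^2+4p^2\tau$, it gives $cx>a+2x^2+8p^2$. Hence $c^2>8a+64p^2$. In the original units this reads $c^2>8a+64p^2R^2$. Dividing by $\kappa^2<R^2$ gives (11).

*Weak TOD.* As $\gamma\to0$ we have $c=O(\gamma)$ and $a,p^2=O(\gamma^2)$ in units $R=1$. Hence $z_1=1+c/2+O(\gamma^2)$. Substitution in

$$
Q(z)=(z-1)^2-4p^2z+a+2p^2c
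$$

gives Eq. (12).

Next put $K=2\kappa+2d$ in the original units. Locally uniformly in $\sigma$,

$$
\frac{F}{4\kappa^2}\longrightarrow\sigma^3+2p\sigma^2+\Big(p^2+d^2+\frac{\rho\theta}{2\beta}\Big)\sigma+\frac{\rho p}{2\beta}(\theta+\alpha d).
$$

Under condition (13), all coefficients are positive and the constant term exceeds the product of the two middle ones. By the Routh–Hurwitz criterion, this cubic has a non-real pair with positive real part.

That pair persists for small $\gamma$, and its growth rate tends to $2\beta\operatorname{Im}\sigma^2>0$. Because the baseband stays bounded, the mode belongs to the passband. Finally, (13) has a solution $d$ exactly when (11) holds. This completes the proof of Theorem 2.

*Eqs. (14) and (15).* For $c=0$, the threshold is $a=4z_*(1-z_*)$, with $E=(3z_*^2-1)/2z_*$. The intensity threshold $\rho\theta=2\beta p^2$ corresponds to $a=1-E^2$. Their quotient is Eq. (14).

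As $\gamma$ increases, $z_*$ decreases from $1$ to $1/3$. The ratio minus one has the sign of $(z_*-1)(7z_*^2-2z_*-1)$, and its derivative in $z_*$ has the sign of $9z_*^2-2z_*-3$. The relevant zeros correspond to $p^2/\kappa^2=(1+\sqrt2)/2$ and $p^2/\kappa^2=1/2$.

As $\gamma\to\infty$ we have $E\to-1$, and Eq. (10) tends to $9a>(2-c)(4+c)$. This gives Eq. (15).

### B.5. The defocusing example

For $E=0$, $a=-11$, $c=7$ and $\mu=0$, the first column of the Routh array of (B1) is

$$
1,\quad 4p,\quad \tfrac54,\quad \tfrac{59}5p,\quad \tfrac{54}{59},\quad -11p.
$$

There is no root on the imaginary axis and exactly one, necessarily real, to its right. Hence $N=0$ for small $K$.

On the other hand, $C=(z-4)(z+1)(z+2)$. At $z=-2$ we have $y=1$, $Q=9$ and $C'=6$. Eq. (B3), which uses no sign assumption on $a$, shows that $K$ is unstable just below $3$.

## Appendix C. The Gaussian closure

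Let $u=k-\kappa$, $r=\int q\,dk$, $j=\int uq\,dk$ and $\theta'=\theta-\alpha\kappa$. Since

$$
\langle\psi^*\psi_x\rangle=\frac{Z_x}{2}+\frac{i}{2\pi}\int kW\,dk ,
$$

where $W$ is the Wigner function, linearization gives

$$
3\gamma(u^2-s^2)\,q=-\big[(\alpha u-2\theta')r+\alpha j\big]h,\qquad
h=\frac{\rho}{K}\big[f(k+\tfrac K2)-f(k-\tfrac K2)\big].
$$

The background current contributes only a uniform phase.

Put $I_n=\int u^nh\,(u^2-s^2)^{-1}du$. Since $\int h=0$, we have $I_2=s^2I_0$. The two equations for $r$ and $j$ have a nonzero solution exactly when

$$
(3\gamma+\alpha I_1)^2-\alpha^2s^2I_0^2-6\gamma\theta'I_0=0.
$$

For the Lorentzian, $I_1\pm sI_0=\rho/P_\pm$. The condition becomes

$$
\sigma(P_++c)(P_-+c)+(2a-4\kappa^2c)\,w=0,
$$

which is the stated substitution.

The hypothesis $3\gamma\theta\ge\alpha\beta$ means $2a-4\kappa^2c\ge0$. It remains to check that the count in Appendix B.2 applies with $c=0$ and $a\ge0$ for every real $\mu$.

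For every real $\mu$ we have $Y>0$ on $w>0$. So $F$ has no root on $[0,\infty)$, apart from a simple root at $0$ when $a=0$. By Eq. (B4), $C$ has no negative root. The count therefore gives one unstable mode exactly when $4\mu<Q(z_1)$.

In the integrable case $z_1=1$ and $Q_G=-4p^2$, while the original $c$ equals $\rho\theta/\beta$. This proves Theorem 3.

## Appendix D. The amplification exponent

### D.1. Slowly varying intensity

The term $\alpha\rho K$ in $\Delta$ contributes only a phase, which we remove. Eq. (3) becomes $q_t=L(\rho)q$, where $L$ is a bounded rank-one perturbation of the generator of an isometric group on $L^1$. We use two standard facts.

- The growth bound of a strongly continuous semigroup is the maximum of its spectral bound and its essential growth bound. The latter is unchanged by a compact perturbation of the generator [16, Sec. IV.2].
- Off the unperturbed spectrum, the eigenvalues of a rank-one perturbation are the zeros of its perturbation determinant, with the same multiplicities [17, Sec. IV.6].

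The zeros of Eq. (4) occur in conjugate pairs. Hence both $e^{tL}$ and $e^{-tL}$ have growth bound $\Gamma$, which is continuous in $\rho$.

*Upper bound.* Fix $\delta>0$. For each $\bar\rho$ there is a constant $A$ with

$$
\|e^{tL(\bar\rho)}\|\le Ae^{(\Gamma(\bar\rho)+\delta)|t|}.
$$

While $A\|b\|_1|\rho-\bar\rho|\le\delta$, Duhamel's formula and Gronwall's inequality give the same bound for $\mathcal U^{\pm1}$, with $2\delta$ in place of $\delta$.

By compactness, $[0,T]$ splits into finitely many intervals, independent of $\varepsilon$, on each of which this condition holds and $|\Gamma-\Gamma(\bar\rho)|\le\delta$. Multiplying the bounds gives

$$
\|\mathcal U(\tau_2/\varepsilon,\tau_1/\varepsilon)^{\pm1}\|\le A_\delta\exp\Big(\frac1\varepsilon\int_{\tau_1}^{\tau_2}(\Gamma+3\delta)\,d\tau\Big). \tag{D1}
$$

This proves Eq. (16).

*Lower bound.* Let $I=[\tau_1,\tau_2]$ lie inside the unstable interval, so that $\Gamma\ge\Gamma_0>0$ on $I$. The projection $\mathcal P(\rho)$ onto the simple unstable eigenvalue is smooth in $\rho$. On its complement the growth bound is at most zero.

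For each $\rho$ there is therefore a time $t>0$ with $\|e^{tL}(1-\mathcal P)\|<e^{\Gamma_0t/2}$, and this inequality persists for nearby $\rho$. Compactness and the group property give

$$
\|e^{tL}(1-\mathcal P)\|\le Ae^{\Gamma_0t/2}
$$

for all $t\ge0$, uniformly on $I$. Choose a step $t_0$ with $Ae^{\Gamma_0t_0/2}\le\frac12e^{\Gamma_0t_0}$.

Over one step, $\mathcal U=e^{t_0L}+O(\varepsilon)$, and $\mathcal P$ changes by $O(\varepsilon)$. For small $\varepsilon$, the cone $\|(1-\mathcal P)q\|\le\|\mathcal Pq\|$ is therefore preserved. Within it, each step multiplies $\|\mathcal Pq\|$ by at least $e^{t_0\Gamma}(1-O(\varepsilon))$. After $O(1/\varepsilon)$ steps,

$$
\|\mathcal U(\tau_2/\varepsilon,\tau_1/\varepsilon)\|\ge\mathrm{const}\cdot\exp\Big(\frac1\varepsilon\int_I\Gamma\,d\tau\Big).
$$

Apply (D1) to the inverse evolutions before and after $I$. This gives

$$
\liminf_{\varepsilon\to0}\varepsilon\ln\|\mathcal U(T/\varepsilon,0)\|\ge\int_I\Gamma\,d\tau-\int_{[0,T]\setminus I}\Gamma\,d\tau .
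$$

Letting $I$ exhaust the unstable interval proves (i).

### D.2. Constant loss

If (11) fails at $\rho_0$, it fails at all smaller intensities, so no passband occurs. We show that $Q(z_1)$ increases strictly with $\rho$ wherever it is positive.

Both $a$ and $c$ are proportional to $\rho$. Differentiating $C(z_1)=0$ and using (B2) gives, with $z=z_1$,

$$
(z+1)\,C'(z)\,\rho\frac{dQ(z_1)}{d\rho}=X(y):=y^2-U^2+(z^2-1)(yU'-4U).
$$

Suppose first that $z\ge1$. Then $y>U$, and $Q>0$ means $y>4z$. So $yU'-4U>4(z^2-1)\ge0$, and $X>0$.

Suppose next that $z<1$. Then $c\ge0$ gives $y\ge U/z$. On that range $X$ increases with $y$, because $zU'<U$. Moreover,

$$
X(U/z)=\frac{(1-z^2)(1+3z^2)U}{z^2}>0.
$$

Since $Q(z_1)=-4p^2$ at $\rho=0$, the wave number $K$ is unstable precisely for $\rho\in(\rho_K,\rho_0]$.

Apply (i) and (D1) with $\varepsilon=|\eta|$ and $\varrho=\rho_0e^{-2\tau}$. After the slow time $T$, any further amplification is at most $\exp(\|b\|_1\varrho(T)/2|\eta|)$. Letting $\eta\to0$ and then $T\to\infty$ proves Eq. (17).

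Finally, $F-\sigma Y$ is $\rho$ times a polynomial independent of $\rho$. Along the unstable root, $F=0$ therefore gives

$$
\frac{d\rho}{\rho}=\sum_j\frac{n_j\,d\sigma}{\sigma-\zeta_j}.
$$

No $\zeta_j$ lies on this path, since $\sigma Y\ne0$ there. Inserting Eq. (7) and integrating gives Eq. (18).
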